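# Guaranteed lower bounds of arbitrary order for Maxwell eigenvalues, with explicit cellwise constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a finite element method that produces a guaranteed lower bound for every Maxwell eigenvalue of a three-dimensional Lipschitz polyhedron. The bound holds on every tetrahedral mesh, for any topology and for bounded measurable anisotropic coefficients. Its only constant is a closed-form number attached to each tetrahedron. On shape-regular meshes, the error is at most a multiple of the squared best-approximation error of the eigenfields. The method combines the trace space of Chen, Qiu, Shi and Solano with a new inequality: after subtracting one global gradient, a field satisfies a Poincaré inequality for the curl on all cells simultaneously.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz polyhedron. Let $\varepsilon,\mu\in L^\infty(\Omega;\mathbb R^{3\times3})$ be symmetric and uniformly positive definite, and put $\nu=\mu^{-1}$. We write $(u,v)_\varepsilon=\int_\Omega\varepsilon u\cdot v$, and similarly for other weights. The norm of $H(\operatorname{curl})$ is $\|\cdot\|_{\rm curl}$.

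The Maxwell eigenvalue problem seeks $E\in H_0(\operatorname{curl})\setminus\{0\}$ with

$$(\operatorname{curl}E,\operatorname{curl}v)_\nu=\lambda(E,v)_\varepsilon\qquad\text{for all }v\in H_0(\operatorname{curl}).$$

Let $Z=\{z\in H_0(\operatorname{curl}):\operatorname{curl}z=0\}$, and let $V$ be its $\varepsilon$-orthogonal complement in $H_0(\operatorname{curl})$. The embedding $V\subset L^2$ is compact [17]. The positive eigenvalues $\lambda_1\le\lambda_2\le\cdots$ are therefore given by the min–max principle on $V$.

We want computable numbers that are provably below $\lambda_j$ and converge to it at the full finite element rate, without prior information about the domain or its spectrum.

### Previous results

For the Laplacian, guaranteed lower bounds were obtained by Liu and Oishi [13] and by Carstensen and Gedicke [3]. Gallistl [10] obtained such bounds from mixed methods. Carstensen, Zhai and Zhang [4] showed that the eigenvalues of a hybridizable method can themselves be lower bounds. Tran [16] gave explicit constants in all degrees for the Laplace, Steklov and elasticity problems.

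These arguments rest on cellwise Poincaré or Korn inequalities. The corresponding inequality for the curl is false, even for divergence-free fields, as gradients of harmonic functions show. The following results are known for Maxwell's equations.

- **Gallistl and Olkhovskiy [11]** proved what is, to my knowledge, the best convergent lower bound with a guaranteed index. For contractible $\Omega$ and $\varepsilon=\mu=1$, the lowest-order edge element eigenvalues satisfy $\lambda^N_{j,h}/(1+\hat M_h^2\lambda^N_{j,h})\le\lambda_j$. Computing $\hat M_h$ requires an auxiliary global eigenproblem and patchwise stability constants. In three dimensions it also requires a bound for the constant of a global regular decomposition on $\Omega$. The bound is limited to order $h_{\max}^{2s}$, where $s\le1$ is the regularity index of the domain.
- **Barrenechea, Boulton and Boussaïd [1]** obtain high-order bounds for the eigenvalues adjacent to a shift. Identifying their indices requires either an independent lower bound or an asymptotic regime whose onset is unknown.
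- **Chaumont-Frelet, Licht and Vohralík [5]** give explicit lower bounds for the first eigenvalue on domains with shellable triangulations, which are necessarily contractible. These bounds are not designed to converge.

### What is new

Theorem 1 removes the global constant, the patch constants, the auxiliary eigenproblem, and the restrictions on topology and coefficients. Theorem 2 replaces the order $h_{\max}^{2s}$ by the squared best-approximation error on the given mesh, in every polynomial degree. Theorem 3 is the substitute for the missing cellwise Poincaré inequality.

The design of the method uses the key idea of Chen, Qiu, Shi and Solano [6], who studied superconvergence for the source problem. Their face space consists of lower-degree polynomials together with the tangential traces of the *curl-free* local fields. Whatever this space does not detect is controlled by the curl. Here the same choice forces the discrete kernel to lie in $Z$, which is what guarantees the index $j$. It also excludes spurious eigenvalues.

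## 2. The method and the main theorems

### Spaces

Let $\mathcal T_h$ be a conforming tetrahedral mesh with maximal diameter $h$, and fix $p\ge0$. The Nédélec space [14] on a cell is
$$N_p(K)=P_p(K)^3+x\times P_p(K)^3 .$$
Its curl-free elements form $\nabla P_{p+1}(K)$. Its degrees of freedom are tangential moments against $P_p$ on edges, tangential moments against $\mathbf P_{p-1}(F)$ on faces, and moments against $P_{p-2}(K)^3$. Here $\mathbf P_k(F)$ denotes tangential polynomial fields of degree at most $k$, and spaces of negative degree are zero.

Define
$$X_h=\prod_KN_p(K),\qquad Y_h=\operatorname{curl}_hX_h,\qquad Z_h=X_h\cap Z,$$
$$N_p^c=X_h\cap H(\operatorname{curl}),\qquad N_{p,0}^c=X_h\cap H_0(\operatorname{curl}),$$
where $\operatorname{curl}_h$ is the cellwise curl. The space $Y_h$ contains all piecewise constant fields.

On each face fix a unit normal $n_F$, outward on $\partial\Omega$, and set
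$$M(F)=\mathbf P_{p-1}(F)+\nabla_FP_{p+1}(F).$$
This is the trace space of [6] with $k=p-1$. Let $\Pi_F$ be the $L^2(F)$-projection onto it.

Let $\Psi_h\subset N_{p+2}^c$ be spanned by $N_p^c$ and the following elements of $N_{p+2}^c$. In each case all unlisted degrees of freedom are zero.

- For each cell $K$ and $g\in P_p(K)^3$, take the function $b_{K,g}$ with $(b_{K,g},\xi)_K=(g,\xi)_K$ for all $\xi\in P_p(K)^3$.
- For each interior or boundary face $F$ and each $\eta\in M(F)$ orthogonal to $\mathbf P_{p-1}(F)$, take the function $b_{F,\eta}$ with $\langle n_F\times b_{F,\eta},\xi\rangle_F=\langle\eta,\xi\rangle_F$ for all $\xi\in\mathbf P_{p+1}(F)$.

Apart from cell bubbles, this adds $p+2$ unknowns per face to $N_p^c$. All proofs below also apply to the larger standard space $\Psi_h=N_{p+2}^c$.

### Constants

Let $\sigma_1\ge\sigma_2\ge\sigma_3$ be the singular values of the Jacobian of an affine map from the regular tetrahedron of edge length one onto $K$. Let $\bar\varepsilon_K$ and $\bar\mu_K$ be the essential suprema on $K$ of the largest eigenvalues of $\varepsilon$ and $\mu$. Put

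$$c_K=\frac56\,\frac{\sigma_1\sigma_2}{\sigma_3},\qquad \kappa_K=c_K\sqrt{\bar\varepsilon_K\bar\mu_K},\qquad \kappa_h=\max_K\kappa_K. \tag{1}$$

Let $\kappa$ be the piecewise constant function with values $\kappa_K$. For example, the six Kuhn tetrahedra of a cube of side $d$ have $c_K=\frac56(1+\sqrt2)d<2.02\,d$.

### The discrete problem

Let $\Pi$ be the $\varepsilon$-orthogonal projection onto $X_h$, and $Q$ the $\nu$-orthogonal projection onto $Y_h$. Both act cell by cell. Write $D\psi=\varepsilon^{-1}\operatorname{curl}\psi$, and define symmetric bilinear forms by
$$s_h(\psi,\psi)=3\|(I-Q)\mu\psi\|_\nu^2+4\|\kappa(I-\Pi)D\psi\|_\varepsilon^2,$$
$$m_h(\psi,\chi)=(\psi,\chi)_\mu+s_h(\psi,\chi).$$

The method is the following sparse symmetric eigenproblem for the magnetic field: find $\psi\in\Psi_h\setminus\{0\}$ such that

$$(\Pi D\psi,\Pi D\chi)_\varepsilon=\lambda_h\,m_h(\psi,\chi)\qquad\text{for all }\chi\in\Psi_h. \tag{2}$$

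Let $\lambda_{1,h}\le\dots\le\lambda_{n_h,h}$ be its positive eigenvalues. Set $\lambda_{j,h}=\infty$ for $j>n_h$, with $1/\infty=0$.

**Theorem 1 (guaranteed lower bounds).** For every mesh, every $p\ge0$ and every $j\ge1$,
$$L_{j,h}:=\min\Big\{\lambda_{j,h},\ \Big(\frac1{2\lambda_{j,h}}+\kappa_h^2\Big)^{-1}\Big\}\le\lambda_j .$$
In particular, $\lambda_{j,h}\le\lambda_j$ whenever $2\kappa_h^2\min\{\lambda_{j,h},\lambda_j\}\le1$.

To complete the enclosure we use the known upper bounds of Lehmann type with shift zero (compare [1]). Consider the Rayleigh quotient

$$\frac{2(\operatorname{curl}u,\psi)}{\|\operatorname{curl}u\|_\nu^2+\|D\psi\|_\varepsilon^2} \tag{3}$$

on $N_{p,0}^c\times N_p^c$ modulo curl-free pairs. If its $j$th largest eigenvalue $\theta_{j,h}$ exists and is positive, put $U_{j,h}=\theta_{j,h}^{-2}$. Otherwise put $U_{j,h}=\infty$.

For $E$ in the eigenspace of $\lambda_j$, let $H=\lambda_j^{-1/2}\nu\operatorname{curl}E$. Taking the supremum over this eigenspace, define
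$$\delta_{j,h}=\sup_{\|E\|_\varepsilon=1}\Big(\inf_{u\in N_{p,0}^c}\|E-u\|_{\rm curl}+\inf_{\psi\in N_p^c}\|H-\psi\|_{\rm curl}\Big).$$

**Theorem 2 (convergence).** On every mesh, $L_{j,h}\le\lambda_j\le U_{j,h}$. Fix $p$, $j$ and a shape-regular family of meshes, not necessarily quasi-uniform. There are $C,h_0>0$ such that, for $h\le h_0$,
$$L_{j,h}=\lambda_{j,h}\qquad\text{and}\qquad U_{j,h}-L_{j,h}\le C\,\delta_{j,h}^2 .$$

By density, $\delta_{j,h}\to0$ without any regularity assumption. If the eigenfields and their curls are piecewise $H^{p+1}$ on a fixed partition resolved by the meshes, the width is $O(h^{2p+2})$. The estimate has no separate term in $h$, so singular eigenfields benefit from shape-regular local refinement. Neither $C$ nor $h_0$ is needed to certify an enclosure.

## 3. A cellwise Poincaré inequality for the curl

**Theorem 3.** There is a linear map $G:C_c^\infty(\Omega)^3\to H_0(\operatorname{curl})$ such that $u-Gu\in\nabla H_0^1(\Omega)$ and, for every cell $K$ and every $p\ge0$,

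$$\inf_{v\in N_p(K)}\|Gu-v\|_K\le c_K\inf_{v\in N_p(K)}\|\operatorname{curl}(u-v)\|_K. \tag{4}$$

The construction glues cone potentials with a partition of unity, a device familiar from Weil's proof of de Rham's theorem [18]. The new point is the estimate (4), which involves no neighbouring cells.

Let $\ell_a$ be the barycentric coordinate of the vertex $a$ of $K$. For $u$ smooth on $\overline K$, define
$$\phi_a(x)=\int_0^1u(a+t(x-a))\cdot(x-a)\,dt,\qquad G_Ku=u-\nabla\sum_a\ell_a\phi_a .$$

**Lemma 4.** $\displaystyle\inf_{c\in\mathbb R^3}\|G_Ku-c\|_K\le c_K\|\operatorname{curl}u\|_K$.

*Proof.* First let $K$ be regular with edge length one, and write $B=\operatorname{curl}u$. Poincaré's homotopy formula gives
$$r_a(x):=u(x)-\nabla\phi_a(x)=\int_0^1t\,B(a+t(x-a))\times(x-a)\,dt .$$
Since $\sum_a\ell_a=1$,
$$G_Ku=r-q,\qquad r=\sum_a\ell_ar_a,\qquad q=\sum_a\phi_a\nabla\ell_a .$$

*An estimate along rays.* Write $x=a+s(y-a)$, with $y$ on the face opposite $a$ and $0<s<1$. Then $\ell_a(x)=1-s$ and $|y-a|\le1$, and $dx$ is a constant multiple of $s^2\,ds\,dy$. With $\beta(\tau)=|B(a+\tau(y-a))|$, we have
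$$s^2|r_a(x)|^2\le\Big(\int_0^s\tau\beta(\tau)\,d\tau\Big)^2\le s\int_0^s\tau^2\beta(\tau)^2\,d\tau .$$
Multiply by $f(1-s)$, where $f\ge0$, integrate in $s$ and $y$, and apply Fubini's theorem. This gives

$$\int_Kf(\ell_a)|r_a|^2\,dx\le\int_K|B|^2\Big(\int_0^{\ell_a}(1-t)f(t)\,dt\Big)dx. \tag{5}$$

*The term $r$.* By convexity, $|r|^2\le\sum_a\ell_a|r_a|^2$. Newton's identities and $\sum_a\ell_a=1$ give
$$\sum_a\Big(\frac{\ell_a^2}2-\frac{\ell_a^3}3\Big)=\frac16-\sum_{a<b<c}\ell_a\ell_b\ell_c\le\frac16 .$$
Thus (5) with $f(t)=t$ yields $\|r\|_K^2\le\frac16\|B\|_K^2$.

*The term $q$.* Since $\sum_a\nabla\ell_a=0$,
$$\nabla q=\sum_a\nabla\ell_a\otimes(u-r_a)=-\sum_a\nabla\ell_a\otimes r_a .$$
On the regular tetrahedron, $\nabla\ell_a\cdot\nabla\ell_b=2\delta_{ab}-\frac12$. Hence $|\nabla q|^2\le2\sum_a|r_a|^2$. Also $\sum_a(\ell_a-\ell_a^2/2)\le\frac78$, because $\sum_a\ell_a^2\ge\frac14$. Thus (5) with $f=1$ yields $\|\nabla q\|_K^2\le\frac74\|B\|_K^2$.

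A convex set of diameter one has Poincaré constant at most $1/\pi$ [2, 15]. If $\bar q$ is the mean of $q$, we conclude that
$$\|G_Ku+\bar q\|_K\le\Big(\frac1{\sqrt6}+\frac{\sqrt7}{2\pi}\Big)\|B\|_K\le\frac56\|B\|_K,$$
since the bracket equals $0.8293\ldots$

*General $K$.* Let $x=J\hat x+b$ map the regular tetrahedron $\hat K$ onto $K$, and put $\hat u(\hat x)=J^Tu(x)$. This transformation preserves line integrals and maps constants to constants. Consequently $G_{\hat K}\hat u=J^TG_Ku$ at corresponding points. Moreover,
$$\operatorname{curl}\hat u=(\det J)J^{-1}\operatorname{curl}u .$$
The claim follows from $\|J^{-T}\|=1/\sigma_3$ and $\|(\det J)J^{-1}\|=\sigma_1\sigma_2$, since the volume factors cancel. ∎

**Lemma 5.** $G_KN_p(K)\subset N_p(K)$.

*Proof.* Let $u=u_0+x\times u_1$ with $u_0,u_1\in P_p^3$. The polynomial
$$g(y,x)=\int_0^1u(y+t(x-y))\cdot(x-y)\,dt=\sum_\alpha y^\alpha g_\alpha(x)$$
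has total degree at most $p+2$. It suffices to show that $\sum_a\ell_a(x)g(a,x)$ has degree at most $p+1$.

For $|\alpha|\ge2$ we have $\deg g_\alpha\le p$, so these terms contribute degree at most $p+1$. Since $\sum_a\ell_a=1$ and $\sum_a\ell_a(x)a=x$, the remaining terms contribute
$$g(0,x)+x\cdot\nabla_yg(0,x).$$
Now $g(sx,x)=\int_s^1u_0(tx)\cdot x\,dt$. The displayed expression therefore equals $\int_0^1u_0(tx)\cdot x\,dt-u_0(0)\cdot x$, which lies in $P_{p+1}$. ∎

*Proof of Theorem 3.* Extend $u$ by zero and define $\phi_a$ for every mesh vertex $a$. Let $\ell_a$ now be the global hat function, and put
$$\Phi=\sum_a\ell_a\phi_a,\qquad Gu=u-\nabla\Phi .$$
The function $\Phi$ is Lipschitz. If $x$ lies on a boundary face, only the vertices $a$ of that face contribute. The segments $[a,x]$ then lie in $\partial\Omega$, so $\phi_a(x)=0$. Hence $\Phi\in H_0^1(\Omega)$.

On a cell $K$, only its own vertices contribute, and the segments stay in $\overline K$. Thus, for any $v\in N_p(K)$,
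$$Gu|_K=G_Ku=G_Kv+G_K(u-v).$$
Apply Lemma 5 to the first term and Lemma 4 to the second. ∎

## 4. The discrete kernel

Equip $X_h$ with $(\cdot,\cdot)_\varepsilon$ and $\Psi_h$ with $m_h$. Let $T=\Pi D:\Psi_h\to X_h$, so that $(T\psi,v)_\varepsilon=(\operatorname{curl}\psi,v)$.

Problem (2) is the eigenproblem for $T^*T$. Its positive eigenvalues, with multiplicities, are those of $TT^*$. The quadratic form of $TT^*$ is the square of
$$|v|_h:=\sup_{0\ne\psi\in\Psi_h}\frac{(v,\operatorname{curl}\psi)}{m_h(\psi,\psi)^{1/2}},\qquad v\in X_h .$$
Let $v_{1,h},\dots,v_{n_h,h}\in X_h$ be corresponding $\varepsilon$-orthonormal eigenvectors.

Let $[v]$ be the tangential jump across $F$, taken as the trace from the cell out of which $n_F$ points minus the other trace. On boundary faces it is the tangential trace. Green's formula reads

$$(v,\operatorname{curl}\psi)=(\operatorname{curl}_hv,\psi)+\sum_F\langle[v],n_F\times\psi\rangle_F. \tag{6}$$

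We test (6) with two kinds of functions. The first is $b_{K,g}$, which is supported in $K$ and has zero tangential trace on every face.

For the second, let $\eta\in M(F)$. Choose $\psi_1\in N_p^c$ such that $n_F\times\psi_1$ has the same moments as $\eta$ against $\mathbf P_{p-1}(F)$, with all other degrees of freedom zero. Then $\eta'=\eta-\Pi_F(n_F\times\psi_1)$ is orthogonal to $\mathbf P_{p-1}(F)$. The function $\psi_{F,\eta}=\psi_1+b_{F,\eta'}\in\Psi_h$ satisfies

$$\Pi_F(n_F\times\psi_{F,\eta})=\eta. \tag{7}$$

It is supported in the cells containing $F$, and its tangential trace vanishes on all other faces.

**Lemma 6.** For $v\in X_h$, we have $|v|_h=0$ if and only if $v\in Z_h$.

*Proof.* If $v\in Z_h$, the right side of (6) vanishes.

Conversely, let $|v|_h=0$. Testing with $b_{K,g}$ for $g=\operatorname{curl}v|_K$ gives $\operatorname{curl}_hv=0$. Hence $v|_K\in\nabla P_{p+1}(K)$ on every cell, and so
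$$[v]\in\nabla_FP_{p+1}(F)\subset M(F).$$
Testing with $\psi_{F,[v]}$ gives $[v]=0$ on every face. Thus $v\in Z$. ∎

The lemma fails without the face enrichment. For $p=0$, the kernel would then contain the broken gradients of all Crouzeix–Raviart functions with zero boundary degrees of freedom.

## 5. Proof of Theorem 1

Let $u\in C_c^\infty(\Omega)^3$, and set
$$w=Gu,\qquad v=\Pi w,\qquad B=\operatorname{curl}u=\operatorname{curl}w,\qquad B'=(I-Q)B .$$
Since $QB|_K\in\operatorname{curl}N_p(K)$, Theorem 3 gives

$$\|w-v\|_{\varepsilon,K}\le\bar\varepsilon_K^{1/2}c_K\|B'\|_K\le\kappa_K\|B'\|_{\nu,K}. \tag{8}$$

**The discrete energy.** Let $\psi\in\Psi_h$. Since $w\in H_0(\operatorname{curl})$, we have $(w,\operatorname{curl}\psi)=(B,\mu\psi)_\nu$. The orthogonality of $Q$ and $\Pi$ then gives
$$(v,\operatorname{curl}\psi)=(QB,Q\mu\psi)_\nu+(B',(I-Q)\mu\psi)_\nu-(w-v,(I-\Pi)D\psi)_\varepsilon .$$
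By (8), the last term has modulus at most $\|B'\|_\nu\|\kappa(I-\Pi)D\psi\|_\varepsilon$. Moreover,
$$m_h(\psi,\psi)=\|Q\mu\psi\|_\nu^2+4\|(I-Q)\mu\psi\|_\nu^2+4\|\kappa(I-\Pi)D\psi\|_\varepsilon^2 .$$
The Cauchy–Schwarz inequality therefore yields

$$|v|_h^2\le\|QB\|_\nu^2+\tfrac12\|B'\|_\nu^2. \tag{9}$$

**The distance to the kernel.** Suppose that

$$(\Pi Gu,v_{i,h})_\varepsilon=0\qquad\text{for }1\le i\le\min\{j-1,n_h\}. \tag{10}$$

By Lemma 6 and the spectral theorem, $\operatorname{dist}_\varepsilon(v,Z_h)^2\le|v|_h^2/\lambda_{j,h}$. Since $u-w\in Z$ and $Z_h\subset Z\cap X_h$, estimates (8) and (9) give

$$\begin{aligned}
\operatorname{dist}_\varepsilon(u,Z)^2&\le\operatorname{dist}_\varepsilon(w,Z_h)^2
=\operatorname{dist}_\varepsilon(v,Z_h)^2+\|w-v\|_\varepsilon^2\\
&\le\frac1{\lambda_{j,h}}\|QB\|_\nu^2+\Big(\frac1{2\lambda_{j,h}}+\kappa_h^2\Big)\|B'\|_\nu^2\\
&\le L_{j,h}^{-1}\|\operatorname{curl}u\|_\nu^2 .
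\end{aligned} \tag{11}$$

**Conclusion.** Let $E_1,\dots,E_j$ be $\varepsilon$-orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_j$. Choose $u_i^n\in C_c^\infty(\Omega)^3$ converging to $E_i$ in $H(\operatorname{curl})$.

Condition (10) consists of at most $j-1$ linear constraints. It therefore holds for some $u^n=\sum_ic_i^nu_i^n$ with $|c^n|=1$. Along a subsequence, $u^n\to E=\sum_ic_iE_i$ in $H(\operatorname{curl})$, with $|c|=1$. This limit satisfies $\operatorname{dist}_\varepsilon(E,Z)=1$ and $\|\operatorname{curl}E\|_\nu^2\le\lambda_j$. Passing to the limit in (11) gives $L_{j,h}\le\lambda_j$.

If $2\kappa_h^2\lambda_{j,h}\le1$, then $L_{j,h}=\lambda_{j,h}$. If $2\kappa_h^2\lambda_j\le1$, then
$$\frac1{\lambda_j}\le\max\Big\{\frac1{\lambda_{j,h}},\ \frac1{2\lambda_{j,h}}+\frac1{2\lambda_j}\Big\},$$
which again gives $\lambda_{j,h}\le\lambda_j$. ∎

## 6. Proof of Theorem 2

In this section, constants in $\lesssim$ may depend on $p$, $j$, the shape regularity, $\Omega$ and the coefficients. We have $\kappa_K\lesssim h_K$, so an inverse inequality gives $m_h(\psi,\psi)\lesssim\|\psi\|^2$ on $\Psi_h$.

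We use two published facts.

**(A) Averaging [9].** For each $v\in X_h$ there is $v^c\in N_{p,0}^c$ with
$$\sum_Kh_K^{-2}\|v-v^c\|_K^2\lesssim\sum_Fh_F^{-1}\|[v]\|_F^2 .$$

**(B) Commuting projections [7, 8].** There are projections $\pi_h:L^2(\Omega)^3\to N_{p,0}^c$, uniformly bounded in $L^2$, with $\pi_hZ\subset Z_h$. They converge strongly to the identity as $h\to0$.

### 6.1 Stability and compactness

**Lemma 7.** For all $v\in X_h$,
$$\|\operatorname{curl}_hv\|^2+\sum_Fh_F^{-1}\|[v]\|_F^2\lesssim|v|_h^2 .$$

*Proof.* Scaling gives
$$\|b_{K,g}\|\lesssim\|g\|_K,\qquad h_F^{-1/2}\|\psi_{F,\eta}\|+\|n_F\times\psi_{F,\eta}\|_F\lesssim\|\eta\|_F .$$
Testing (6) with $\sum_Kb_{K,\operatorname{curl}v|_K}$ shows that $\|\operatorname{curl}_hv\|\lesssim|v|_h$.

Next we follow [6]. Equivalence of norms on $N_p(K)/\nabla P_{p+1}(K)$ and scaling give
$$\min_{\zeta\in P_{p+1}(K)}\|v-\nabla\zeta\|_{\partial K}\lesssim h_K^{1/2}\|\operatorname{curl}v\|_K .$$
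The operator $I-\Pi_F$ annihilates the tangential trace of $\nabla\zeta$. Hence

$$\sum_Fh_F^{-1}\|(I-\Pi_F)[v]\|_F^2\lesssim\|\operatorname{curl}_hv\|^2\lesssim|v|_h^2. \tag{12}$$

Finally, put $\rho^2=\sum_Fh_F^{-1}\|\Pi_F[v]\|_F^2$, and let $\psi=\sum_F\psi_{F,\eta_F}$ with $\eta_F=h_F^{-1}\Pi_F[v]$. Then $\|\psi\|^2+\sum_Fh_F\|n_F\times\psi\|_F^2\lesssim\rho^2$. By (6), (7) and (12),
$$\rho^2=(v,\operatorname{curl}\psi)-(\operatorname{curl}_hv,\psi)-\sum_F\langle(I-\Pi_F)[v],n_F\times\psi\rangle_F\lesssim|v|_h\,\rho .$$
Together with (12), this proves the lemma. ∎

The usual discrete compactness argument for edge elements (see [12]) now applies.

**Lemma 8.** There are numbers $\tau_h\to0$ with the following property. For every $v\in X_h$ that is $\varepsilon$-orthogonal to $Z_h$, there is $y\in V$ with
$$\|y\|_{\rm curl}\lesssim|v|_h,\qquad\|v-y\|_\varepsilon\le\tau_h|v|_h .$$

*Proof.* Take $v^c$ from (A). Lemma 7 and an inverse inequality give $\|v-v^c\|\lesssim h|v|_h$ and $\|\operatorname{curl}v^c\|\lesssim|v|_h$. Write $v^c=y+z$ with $y\in V$ and $z\in Z$. Since $\lambda_1>0$, we have $\|y\|_{\rm curl}\lesssim|v|_h$.

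From $v^c=\pi_hy+\pi_hz$ we obtain
$$v-y=(v-v^c)+(\pi_hy-y)+\pi_hz .$$
Both $v$ and $y$ are $\varepsilon$-orthogonal to $\pi_hz\in Z_h$. Therefore
$$\|v-y\|_\varepsilon\le\|v-v^c\|_\varepsilon+\|\pi_hy-y\|_\varepsilon .$$
By (B) and the compactness of $V\subset L^2$, we have $\|I-\pi_h\|_{V\to L^2}\to0$. ∎

**Lemma 9.** For every $j$, $\lambda_{j,h}\to\lambda_j$ as $h\to0$.

*Proof.* Since $\kappa_h\to0$, Theorem 1 gives $\lambda_{j,h}\le\lambda_j$ for small $h$. Take a sequence of meshes along which $\lambda_{j,h}$ tends to its lower limit $\lambda^*$. By Lemma 8 and compactness, along a subsequence the vectors $v_{1,h},\dots,v_{j,h}$ converge in $L^2$ to $\varepsilon$-orthonormal fields $y_1,\dots,y_j\in V$.

For a unit vector $c\in\mathbb R^j$, put $v_h=\sum_ic_iv_{i,h}$ and $y=\sum_ic_iy_i$. Then $|v_h|_h^2\le\lambda_{j,h}$.

Let $\psi\in C_c^\infty(\Omega)^3$. Its interpolants $\psi_h\in N_p^c$ converge to $\psi$ in $H(\operatorname{curl})$. Also $s_h(\psi_h,\psi_h)\to0$, because $Q\to I$ strongly in $L^2$ and $\kappa_h\to0$. Consequently
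$$(\operatorname{curl}y,\psi)=\lim(v_h,\operatorname{curl}\psi_h)\le\sqrt{\lambda^*}\,\|\psi\|_\mu .$$
By density, $\|\operatorname{curl}y\|_\nu^2\le\lambda^*$. The min–max principle gives $\lambda_j\le\lambda^*$. ∎

### 6.2 The rate of the lower bound

We use a standard residual estimate of Kato–Temple type.

**Lemma 10.** Let $A$ be a symmetric operator on a Euclidean space with exactly $m$ eigenvalues, counted with multiplicity, in $(\omega-\gamma,\omega+\gamma)$. Suppose that on an $m$-dimensional subspace $S$,
$$\|(A-\omega)x\|\le\alpha\|x\|,\qquad|\langle(A-\omega)x,x\rangle|\le\beta\|x\|^2,$$
where $\alpha\le\gamma/2$. Then each of these eigenvalues lies within $\frac43(\beta+\alpha^2/\gamma)$ of $\omega$.

*Proof.* Let $P$ be the spectral projection for the interval. For $x\in S$ we have $\|(I-P)x\|\le(\alpha/\gamma)\|x\|$, so $\|Px\|^2\ge\frac34\|x\|^2$. Thus $P$ maps $S$ onto the range of $P$.

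Given an eigenvalue $\omega'$ in the interval, choose $x\in S$ such that $Px$ is a corresponding eigenvector. Then
$$(\omega'-\omega)\|Px\|^2=\langle(A-\omega)x,x\rangle-\langle(A-\omega)x,(I-P)x\rangle,$$
and the claim follows. ∎

Let $\omega=\sqrt{\lambda_j}$, and let $m$ be the multiplicity of $\lambda_j$. On $X_h\times\Psi_h$, with the inner products of Section 4, define
$$A(v,\psi)=(T\psi,T^*v).$$
Its nonzero eigenvalues are $\pm\sqrt{\lambda_{i,h}}$. By Lemma 9, there is a fixed $\gamma\in(0,\omega)$ such that exactly $m$ of them lie in $(\omega-\gamma,\omega+\gamma)$ for small $h$. One of these is $\sqrt{\lambda_{j,h}}$.

The eigenfields satisfy
$$\operatorname{curl}E=\omega\mu H,\qquad DH=\omega E .$$
Let $E_h\in N_{p,0}^c$ and $H_h\in N_p^c$ be their $H(\operatorname{curl})$-orthogonal projections. Let $S$ be the space of all pairs $x=(E_h,H_h)$ obtained in this way. For small $h$ we have $\|x\|\ge\frac12\|E\|_\varepsilon$, so $\dim S=m$.

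Normalize $\|E\|_\varepsilon=1$, and put $e=E_h-E$ and $g=H_h-H$. Then $\|e\|_{\rm curl}+\|g\|_{\rm curl}\le\delta_{j,h}$. Since $\operatorname{curl}E_h\in Y_h$ and $E_h\in X_h$,
$$\|(I-Q)\mu H_h\|_\nu\le\|\mu g-\omega^{-1}\operatorname{curl}e\|_\nu,\qquad
\|(I-\Pi)DH_h\|_\varepsilon\le\|Dg-\omega e\|_\varepsilon .$$
Hence $s_h(H_h,H_h)\lesssim\delta_{j,h}^2$.

Define
$$\mathfrak b\big((u,\chi),(v,\psi)\big)=(\operatorname{curl}\chi,v)+(\operatorname{curl}u,\psi)-\omega(u,v)_\varepsilon-\omega(\chi,\psi)_\mu .$$
This form vanishes when its first argument is $(E,H)$, for any second argument in $L^2\times L^2$. It is symmetric on $H_0(\operatorname{curl})\times H(\operatorname{curl})$. For $(v,\psi)\in X_h\times\Psi_h$ we thus have
$$\langle(A-\omega)x,(v,\psi)\rangle=\mathfrak b\big((e,g),(v,\psi)\big)-\omega s_h(H_h,\psi).$$
It follows that $\|(A-\omega)x\|\lesssim\delta_{j,h}$. Taking $(v,\psi)=x$ and using symmetry gives
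$$\langle(A-\omega)x,x\rangle=\mathfrak b\big((e,g),(e,g)\big)-\omega s_h(H_h,H_h)=O(\delta_{j,h}^2).$$

Lemma 10 yields $|\lambda_j-\lambda_{j,h}|\lesssim\delta_{j,h}^2$. For small $h$ we also have $2\kappa_h^2\lambda_{j,h}\le1$, so $L_{j,h}=\lambda_{j,h}$.

### 6.3 The upper bound

This part is classical Rayleigh–Ritz theory. The operator
$$\mathcal A(u,\psi)=(D\psi,\nu\operatorname{curl}u)$$
is self-adjoint on $L^2_\varepsilon\times L^2_\mu$, with domain $H_0(\operatorname{curl})\times H(\operatorname{curl})$. On its closed range $R$ it has a compact inverse $\mathcal S$, with eigenvalues $\pm\lambda_i^{-1/2}$.

Since $\langle\mathcal S\mathcal Ax,\mathcal Ax\rangle=\langle x,\mathcal Ax\rangle$, expression (3) is the Rayleigh quotient of $\mathcal S$ on
$$R_h=\mathcal A(N_{p,0}^c\times N_p^c)\subset R .$$
The max–min principle gives $\theta_{j,h}\le\lambda_j^{-1/2}$. Hence $\lambda_j\le U_{j,h}$ on every mesh.

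The orthogonal projections $P_h$ onto $R_h$ converge strongly to the identity on $R$. Therefore $P_h\mathcal SP_h\to\mathcal S$ in norm, and $\theta_{i,h}\to\lambda_i^{-1/2}$ for every $i$.

For a normalized eigenfield $y=(E,H)$ as above, the error $d=P_hy-y$ satisfies
$$\|d\|\le\|y-\omega^{-1}\mathcal A(E_h,H_h)\|\lesssim\delta_{j,h}.$$
Moreover,
$$(P_h\mathcal S-\omega^{-1})P_hy=P_h(\mathcal S-\omega^{-1})d,$$
$$\langle(\mathcal S-\omega^{-1})P_hy,P_hy\rangle=\langle(\mathcal S-\omega^{-1})d,d\rangle .$$
Apply Lemma 10 to $P_h\mathcal S|_{R_h}$, with centre $\omega^{-1}$ and the subspace of all such $P_hy$. This gives $U_{j,h}-\lambda_j\lesssim\delta_{j,h}^2$ and completes the proof of Theorem 2. ∎

## 7. Use and scope

**Counting the zero eigenvalues.** A verified computation must distinguish zero eigenvalues of (2) from small positive ones. Lemma 6 does this in advance, since $n_h=\dim X_h-\dim Z_h$.

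A field in $Z$, extended by zero, is a gradient on $\mathbb R^3$. So $Z_h$ consists of the gradients of continuous piecewise $P_{p+1}$ functions that are constant on each component of $\partial\Omega$. Its dimension is the number of interior Lagrange nodes of degree $p+1$, plus the number of boundary components, minus one.

**Inexact eigensolvers.** The number $L_{j,h}$ increases with $\lambda_{j,h}$. Any verified lower bound for the matrix eigenvalue may therefore be used in its place. The matrix entries involve integrals of the coefficients, and these must be evaluated exactly or enclosed.

**Dependence of constants.** Theorem 1 uses only the constants (1). They do not depend on $p$, on the domain, or on coefficient jumps between cells. No such uniformity is claimed for $C$ and $h_0$ in Theorem 2. In particular, convergence as $p\to\infty$ on a fixed mesh is not proved here. No numerical experiments are reported.
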